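\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sn}{\mathsf s}
\newcommand{\cs}{\mathsf c}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}
\title{Thin cones, the round sphere and the skew Brownian permuton at correlation $-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borga constructed the skew Brownian permutons $\mu_{\rho,q}$ from a Brownian excursion in the quadrant with correlation $\rho\in(-1,1]$, and left the case $\rho=-1$ open. We settle this case by identifying every limit of $\mu_{\rho,q}$ as $\rho\downarrow-1$. The limits are deterministic. In the window where $1-2q$ is of order $\sqrt{1+\rho}$ they are the Student copulas with two degrees of freedom, which compare two linear orderings of the round sphere. Outside the window they are the two diagonals. Randomness survives on a microscopic scale, where we obtain a flow of skew Brownian motions driven by Brownian motion in an interval. We also prove convergence to the Brownian separable permuton as $\rho\uparrow1$, and thereby determine the closure of the whole family. The proofs adapt the renormalization and averaging argument by which Aru, Holden, Powell and Sun reached the critical point of the mating of trees.
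\end{abstract}

\tableofcontents

\section{Introduction}

A permuton is a probability measure on $[0,1]^2$ with uniform marginals. Permutons are the scaling limits of large permutations, and for many constrained models the limit is random. The best known examples are the Brownian separable permuton \cite{BBFGP18,Maa20} and the Baxter permuton \cite{BM22}. Borga \cite{Bor23} placed both in one family, the skew Brownian permutons $\mu_{\rho,q}$ with $\rho\in(-1,1]$ and $q\in[0,1]$. They are built from a Brownian excursion $(X,Y)$ in the quadrant with correlation $\rho$. For $\rho<1$, this is the excursion that encodes a Liouville quantum gravity (LQG) sphere decorated by a space-filling Schramm--Loewner evolution (SLE) in the mating of trees theory \cite{DMS21,MS19}.

The subject of this paper is the missing value $\rho=-1$. The definition breaks down there, since $X+Y$ is constant and the excursion cannot leave the origin. What should replace it is one of the open problems in \cite[Section 1.6]{Bor23}; see also \cite[Conjecture 6.4.6]{Bor21}.

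We approach the problem with an idea of Aru, Holden, Powell and Sun \cite{AHPS23}, who studied the mating of trees in the opposite limit $\rho\uparrow1$. They recover the collapsing direction of $(X,Y)$ by a linear renormalization. They also show that the tip of the SLE runs along the boundary so fast that its position can be replaced by an equilibrium distribution.

Both steps have a counterpart as $\rho\downarrow-1$, with a different outcome. The collapsing direction is now $X+Y$. After renormalization it converges to a deterministic semicircular profile, while the position $Y/(X+Y)$ of the tip equilibrates. The averaged picture turns out to be the round sphere, and on it the flow that defines the permuton follows straight lines.

\subsection{Contributions}

The full statement is Theorem \ref{thm:main}; here is its main part. Let
\[
m(dx)=\frac{dx}{\pi(1+|x|^2)^2},\qquad
\ell_\alpha(x)=x_1\sin\alpha+x_2\cos\alpha,\qquad
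F(c)=\frac12+\frac{c}{2\sqrt{1+c^2}} .
\]
Thus $m$ is the uniform measure on the sphere, projected stereographically to $\R^2$, and $F(c)=m(\ell_\alpha\le c)$ for every $\alpha$. For $|\alpha|\le\pi/2$, define the permuton $\Sigma_\alpha$ as the image of $m$ under
\[
x\mapsto\big(F(x_1),F(\ell_\alpha(x))\big).
\]
In statistics, $\Sigma_\alpha$ is known as the Student copula with two degrees of freedom and correlation parameter $\sin\alpha$. The endpoints $\Sigma_{\pi/2}$ and $\Sigma_{-\pi/2}$ are the diagonal and the antidiagonal. Fix a metric $d$ for weak convergence on the compact space of permutons.

\begin{theorem}\label{thm:thin}
Set $\displaystyle\alpha(\rho,q)=\arctan\frac{1-2q}{\sqrt{(1+\rho)/2}}$. Then
\[
\lim_{\rho\downarrow-1}\ \sup_{q\in[0,1]}\E\big[d(\mu_{\rho,q},\Sigma_{\alpha(\rho,q)})\big]=0 .
\]
\end{theorem}

For fixed $q$, the limit is therefore the diagonal if $q<1/2$ and the antidiagonal if $q>1/2$. For $q=1/2$ it is not Lebesgue measure, but the permuton with density
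\[
\frac{16}{\pi}\,\frac{\sqrt{s(1-s)\,t(1-t)}}{\big(1-(2s-1)^2(2t-1)^2\big)^2},\qquad (s,t)\in(0,1)^2 .
\]
We prove the following further results.
\begin{itemize}
\item On time intervals of length of order $\sqrt{1+\rho}$, the order that defines $\mu_{\rho,q}$ has a random limit. It is given by Borga's equation with a driving process of correlation exactly $-1$ (Proposition \ref{prop:local}).
\item The law of $\mu_{\rho,q}$ is continuous on $(-1,1]\times[0,1]$, including at $\rho=1$, where independent coin tosses appear in the limit (Proposition \ref{prop:cont}). The $\Sigma_\alpha$ are thus the only new points in the closure of the family.
\item The permuton of two space-filling SLEs with a fixed angle on the $\gamma$-LQG sphere converges to a Student copula as $\gamma\downarrow0$ (Corollary \ref{cor:lqg}). At $\gamma=2$, the results of \cite{AHPS23} give a description of the separable permuton by critical LQG (Proposition \ref{prop:crit}).
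\end{itemize}

To our knowledge, convergence of $\mu_{\rho,q}$ had not been proved at either end of the range of $\rho$; simulations near both ends appear in \cite{Bor23}. The closest earlier results concern the expected inversion rate. Borga, Holden, Sun and Yu \cite{BHSY23} expressed it through the angle between the two SLEs, and Ang, Sun and Yu \cite{ASY25} found the exact relation between that angle and $q$. The width of our window is implicit in these works, but the mean of one statistic does not give concentration or identify the limit.

The appearance of the sphere agrees with the semiclassical picture of Liouville theory \cite{LRV22}, although our proof of Theorem \ref{thm:thin} uses no LQG. Averaging over a fast variable goes back to Khasminskii \cite{Kha68}, and was applied to SLE with large parameter in \cite{APW20}. The flows that we meet at $\rho=-1$ and $\rho=1$ were studied, for Brownian driving processes, in \cite{BC01} and \cite{LR06,Haj11} respectively.

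\subsection{Outline}

Section \ref{sec:bg} recalls the construction of $\mu_{\rho,q}$ and proves a stability lemma for its stochastic differential equation. Section \ref{sec:thin} treats the limit $\rho\downarrow-1$, and Section \ref{sec:wide} the limit $\rho\uparrow1$. In Section \ref{sec:main} we combine the two, turn to LQG, and list some open questions.

Throughout, the parameters are related by
\begin{equation}\label{eq:par}
\rho=-\cos\eps,\quad \eps=\frac{\pi\gamma^2}{4},\quad a=\frac\pi\eps,\quad
\sn=\sin\frac\eps2=\sqrt{\frac{1+\rho}{2}},\quad \cs=\cos\frac\eps2 .
\end{equation}
We set $\sgn(0)=-1$. Local times are symmetric, so in It\^o--Tanaka formulas the derivative at a corner is the average of the two one-sided derivatives.

\section{The skew Brownian permuton in orthonormal coordinates}\label{sec:bg}

\subsection{Background on cone excursions and skew Brownian permutons}

Let $\eps\in(0,\pi)$, and let $(X,Y)$ be the Brownian excursion of duration one in the quadrant, from the origin to itself, with unit variances and correlation $\rho$. Define $W=A+iB$ by
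\begin{equation}\label{eq:lin}
X=\sn A-\cs B,\qquad Y=\sn A+\cs B .
\end{equation}
Up to constants, this is the change of coordinates of \cite[Section 4.3]{AHPS23}. It makes $W$ an uncorrelated excursion in the cone $\mathcal C_\eps=\{re^{i\omega}:r>0,\ |\omega|<\eps/2\}$.

The law of $W$ has the following standard description; see \cite[Section 3]{MS19} for the construction. Let
\[
k_t(re^{i\omega})=t^{-1-a}\,r^a\cos(a\omega)\,e^{-r^2/2t},
\]
which solves the Dirichlet heat equation in $\mathcal C_\eps$. For $0<s<T<1$, the law of $W|_{[s,T]}$ has density
\begin{equation}\label{eq:dens}
D_\eps=\frac{k_s(W_s)\,k_{1-T}(W_T)}{\eps\,2^{a-1}\Gamma(a+1)}\,\I\{W([s,T])\subset\mathcal C_\eps\}
\end{equation}
with respect to planar Wiener measure started from Lebesgue measure. The formula also defines a probability density for $\eps=\pi$. It then describes the half-plane excursion, in which $A$ is a standard Brownian excursion and $B$ is an independent Brownian bridge.

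Write $W_t=r_te^{i\omega_t}$ and $y_t=\frac12+\omega_t/\eps\in(0,1)$. We use two consequences of \eqref{eq:dens}.
\begin{itemize}
\item[(P1)] For fixed $t$, the variables $r_t$ and $y_t$ are independent, $r_t^2/(2t(1-t))$ is Gamma$(a+1)$ distributed, and $y_t$ has density $p(y)=2\sin^2(\pi y)$.
\item[(P2)] For a planar Brownian motion $\beta$,
\[
dW_t=d\beta_t+\nabla\log k_{1-t}(W_t)\,dt
=d\beta_t+e^{i\omega_t}\Big(\frac a{r_t}\big(1+i\cot\pi y_t\big)-\frac{r_t}{1-t}\Big)dt .
\]
\end{itemize}

For $q\in[0,1]$ and a starting time $s$, consider the equation
\begin{equation}\label{eq:sde}
\begin{aligned}
dZ&=\I_{\{Z>0\}}dY-\I_{\{Z\le0\}}dX+(2q-1)\,dL\\
&=\sn\,\sgn(Z)\,dA+\cs\,dB+(2q-1)\,dL,\qquad Z_s=0,
\end{aligned}
\end{equation}
where $L$ is the local time of $Z$ at $0$. If $W$ is a planar Brownian motion, \eqref{eq:sde} has a strong solution. This is proved in \cite[Section 2]{Bor23} for $\eps\in(0,\pi)$ and in \cite{HS81} for $\eps=0$. By absolute continuity, the same function of the increments of $W$ solves \eqref{eq:sde} when $W$ is the cone excursion. These solutions $Z^s$ are unique and can be chosen jointly measurable in $s$ \cite[Theorem 1.7]{Bor23}.

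For $s<t$ put $\chi(s,t)=\sgn Z^s_t$, and let
\begin{equation}\label{eq:phi}
\varphi(t)=\Leb\{x<t:\chi(x,t)=-1\}+\Leb\{x>t:\chi(t,x)=1\}.
\end{equation}
The skew Brownian permuton $\mu_{\rho,q}$ is the image of Lebesgue measure under $t\mapsto(t,\varphi(t))$.

For $\rho=1$ one uses \eqref{eq:phi} with different signs. Attach i.i.d.\ coins, equal to $+1$ with probability $q$, to the local minima of a standard Brownian excursion $A$, and let $\chi(s,t)$ be the coin at the minimum of $A$ over $[s,t]$. The resulting $\mu_{1,q}$ is the Brownian separable permuton with bias $1-q$ \cite[Theorem 1.12]{Bor23}.

\subsection{Stability of the equation}

We will use two elementary facts. Suppose that $(W,V_n)\Rightarrow(W,V)$, where the law of $W$ does not depend on $n$. Then $\E[D(W)g(V_n)]\to\E[D(W)g(V)]$ whenever $D$ is integrable and $g$ is bounded and continuous. If moreover $V$ is a function of $W$, then $V_n\to V$ in probability. Both follow by approximating measurable functions of $W$ by continuous ones.

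\begin{lemma}\label{lem:stab}
Let $W$ be a planar Brownian motion on $[s,T]$, in any filtration, with $W_s=0$.
\begin{itemize}
\item[(a)] For $\eps\in[0,\pi)$, every solution of \eqref{eq:sde} equals the strong solution.
\end{itemize}
Now let $(\eps_n,q_n)\to(\eps,q)\in[0,\pi]\times[0,1]$ with $\eps_n<\pi$, and let $Z^{[n]}$ be the corresponding solutions.
\begin{itemize}
\item[(b)] If $\eps<\pi$, then $Z^{[n]}$ converges uniformly in probability to the solution with parameters $(\eps,q)$.
\item[(c)] If $\eps=\pi$, then $\E\sup_t\big||Z^{[n]}_t|-(A_t-\min_{[s,t]}A)\big|\to0$. Moreover $(W,\sgn Z^{[n]}_T)\Rightarrow(W,\chi)$, where $\chi=\pm1$ is independent of $W$ and $\PP(\chi=1)=q$.
\end{itemize}
\end{lemma}

\begin{proof}
Given a solution $Z$, put
\[
M=\sn\int\sgn(Z)\,dA+\cs B,\qquad M^\perp=\sn B-\cs\int\sgn(Z)\,dA .
\]
By L\'evy's theorem these are independent Brownian motions. Since $Z=M+(2q-1)L$, the process $Z$ is a skew Brownian motion determined by $M$ \cite{HS81}. In particular it is independent of $M^\perp$. With $N=|Z|-L=\int\sgn(Z)\,dM$, we have
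\begin{equation}\label{eq:inv}
A=\sn N-\cs\int\sgn(Z)\,dM^\perp,\qquad B=\cs\big(Z-(2q-1)L\big)+\sn M^\perp .
\end{equation}
So the law of $(W,Z)$ is the same for all solutions. It is carried by the graph of the strong solution, which proves (a). This way of deducing pathwise uniqueness is due to Cherny \cite{Che02}.

To compare different parameters, fix a reflected Brownian motion $|Z|=N+L$, i.i.d.\ uniform marks on its excursions, and an independent $M^\perp$. Make an excursion positive when its mark is below $q$, and negative otherwise. This gives a skew Brownian motion $Z$, and we define $W$ by \eqref{eq:inv}.

In this coupling $(W,Z)$ is continuous in probability, for the uniform norm, as a function of $(\eps,q)\in[0,\pi]\times[0,1]$. Indeed, only finitely many excursions exceed a given height, and the stochastic integral is controlled by It\^o's isometry. This gives (b).

At $\eps=\pi$ we have $(A,B)=(N,M^\perp)$. Hence $|Z|=A-\min A$ and the marks are independent of $W$. This gives (c), where the convergence holds in $L^1$ because the law of $|Z^{[n]}|$ does not depend on $n$.
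\end{proof}

\section{Convergence to the round sphere as $\rho\downarrow-1$}\label{sec:thin}

\subsection{The sphere and the Student permutons}

The map
\begin{equation}\label{eq:Phi}
\Phi(t,y)=\frac{(2t-1,\ \cot\pi y)}{2\sqrt{t(1-t)}},\qquad (t,y)\in(0,1)^2,
\end{equation}
sends $dt\,p(y)\,dy$ to $m$. To see this, note that its first coordinate is $F^{-1}(t)$. Under $m$ and given $x_1$, the variable $w=x_2/\sqrt{1+x_1^2}$ has density $\frac2\pi(1+w^2)^{-2}$. This is also the density of $\cot\pi y$ under $p$.

We can also compute the density of $\Sigma_\alpha$ for $|\alpha|<\pi/2$. Under $m$, the pair $(x_1,\ell_\alpha(x))$ has density
\[
\frac{\cos^3\alpha}{\pi\,[(1+b^2)(1+c^2)-(bc+\sin\alpha)^2]^{2}}
\]
at $(b,c)$. Write $\tilde t=2t-1$ and $\bar t=2\sqrt{t(1-t)}$. Then $F^{-1}(t)=\tilde t/\bar t$, with derivative $2/\bar t^{\,3}$. So $\Sigma_\alpha$ has density
\begin{equation}\label{eq:student}
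\frac{4\cos^3\alpha}{\pi}\,\frac{\bar s\,\bar t}{\big(1-(\tilde s\tilde t+\bar s\bar t\sin\alpha)^2\big)^2}
\end{equation}
at $(s,t)$. This is unbounded as $s=t\to1$.

\subsection{Strategy for the proof of Theorem \ref{thm:thin}}

We draw the excursion on the sphere by setting $\xi_t=\Phi(t,y_t)$. The next two statements say that this curve fills the sphere evenly, and that the signs $\chi$ order its points by a linear function.

\begin{lemma}\label{lem:fast}
As $\eps\downarrow0$, the image of Lebesgue measure under $t\mapsto(t,y_t)$ converges weakly, in probability, to $dt\,p(y)\,dy$. Consequently its image under $t\mapsto\xi_t$ converges to $m$.
\end{lemma}

\begin{proposition}\label{prop:line}
Suppose that $\eps\to0$ and $\alpha(\rho,q)\to\alpha\in[-\pi/2,\pi/2]$ along a sequence. Then for $0<s<T<1$,
\[
\Delta:=\Leb\big\{t\in[s,T]:\chi(s,t)\ne\sgn\big(\ell_\alpha(\xi_s)-\ell_\alpha(\xi_t)\big)\big\}\to0
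\quad\text{in probability.}
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:thin} given Lemma \ref{lem:fast} and Proposition \ref{prop:line}]
The map $\alpha\mapsto\Sigma_\alpha$ is continuous. By compactness, it suffices to show that $\mu_{\rho,q}\to\Sigma_\alpha$ in probability along any sequence as in the proposition.

By Fubini's theorem and bounded convergence, the set of pairs $s<t$ in $(0,1)$ where the two signs differ has expected area tending to $0$. By Lemma \ref{lem:fast} and the continuity of $F$, both $\Leb\{x:\ell_\alpha(\xi_x)<c\}$ and $\Leb\{x:\ell_\alpha(\xi_x)\le c\}$ converge in probability to $F(c)$, uniformly in $c$. Inserting these facts in \eqref{eq:phi} gives
\[
\int_0^1\big|\varphi(t)-F(\ell_\alpha(\xi_t))\big|\,dt\to0\quad\text{in probability.}
\]
Since $t$ is $F$ of the first coordinate of $\xi_t$, another application of Lemma \ref{lem:fast} completes the proof.
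\end{proof}

The difficulty in Proposition \ref{prop:line} is the local time in \eqref{eq:sde}. It is large, its coefficient is small, and it is collected at a moving level. We first separate the slow and fast parts of the excursion. We then replace the local time by an occupation time, which can be averaged.

\subsection{The slow and the fast coordinate}

Fix $I=[s,T]\subset(0,1)$ and assume $\eps\le1$. Constants may depend on $I$. We renormalize by setting
\[
\wh S=\frac{X+Y}{\sqrt\eps},\qquad \wh Y=\frac Y{\sqrt\eps},\qquad R_t=\sqrt\eps\,r_t,\qquad
\sigma(t)=\sqrt{2\pi t(1-t)} .
\]
By (P1), for $j\in\{-2,-1,1\}$,
\begin{equation}\label{eq:R}
\sup_{t\in I}\E\big|R_t^j-\sigma(t)^j\big|^2\to0\quad\text{as }\eps\downarrow0 .
\end{equation}

\begin{lemma}\label{lem:slow}
The following hold as $\eps\downarrow0$.
\begin{itemize}
\item[(a)] $\sup_{t\in I}\E|\wh Y_t-\sigma(t)y_t|\to0$.
\item[(b)] For predictable $H$ with $|H|\le1$, possibly depending on $\eps$,
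\[
\E\sup_{t\in I}\Big|\int_s^tH\,d\wh S-\int_s^tH_x\,\sigma'(x)\,dx\Big|\to0 .
\]
Moreover $\E\sup_I|\wh S-\sigma|\to0$.
\item[(c)] The drifts of $\sqrt\eps X$ and $\sqrt\eps Y$ are bounded in absolute value by a process $\Xi$ such that $\E\int_I\Xi_t^2\,dt$ is bounded in $\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\wh Y=R\sin(\eps y)/\eps$ and $\wh S=R\,[\sin(\eps y)+\sin(\eps(1-y))]/\eps$. With \eqref{eq:R}, this gives (a) and $\E|\wh S_s-\sigma(s)|\to0$.

Next, $\wh S=2\sn A/\sqrt\eps$, so the martingale part of $\wh S$ has bracket at most $\eps$. By (P2), its drift is
\[
\frac{2\sn}{\eps}\Big[\frac\pi{R_t}\big(\cos\omega_t-\cot(\pi y_t)\sin\omega_t\big)-\frac{R_t\cos\omega_t}{1-t}\Big].
\]
Here $|\omega_t|\le\eps/2$, and $\E[\sin^{-2}(\pi y_t)]=2$ by (P1). So the drift converges in $L^1$, uniformly on $I$, to $\pi/\sigma(t)-\sigma(t)/(1-t)=\sigma'(t)$. Doob's inequality now gives (b).

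For (c), take $\Xi_t=\pi/(R_t\sin\pi y_t)+R_t/(1-t)$, and use (P2), (P1) and \eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fast}]
By (P2) and It\^o's formula, there is a linear Brownian motion $\beta'$ such that
\[
dy_t=\frac{d\beta'_t}{\eps r_t}+\frac{\pi\cot\pi y_t}{(\eps r_t)^2}\,dt .
\]
For $j\ge0$ let $g_j(y)=\sin((j+1)\pi y)/\sin(\pi y)$. This is a polynomial of degree $j$ in $\cos\pi y$, so the $g_j$ are smooth and span a dense subspace of $C[0,1]$. We have $g_0=1$, $\int g_jp=0$ for $j\ge1$, and
\[
\tfrac12g_j''+\pi\cot(\pi y)\,g_j'=-\tfrac{\pi^2}2j(j+2)\,g_j .
\]
Therefore
\[
\frac{\pi^2}2j(j+2)\int_s^T\frac{g_j(y_t)}{R_t^2}\,dt
=\sqrt\eps\int_s^T\frac{g_j'(y_t)}{R_t}\,d\beta'_t-\eps\big(g_j(y_T)-g_j(y_s)\big).
\]
The right side tends to $0$ in $L^2$. By \eqref{eq:R}, we get $\int_s^Tg_j(y_t)\sigma(t)^{-2}dt\to0$ in $L^1$ for $j\ge1$ and all $0<s<T<1$.

Now let $f\in C[0,1]$. Approximating $f\sigma^2$ by step functions on compact subintervals of $(0,1)$, we get $\int_0^1f(t)g_j(y_t)\,dt\to0$ in $L^1$. This proves the first claim. The second follows because $\Phi$ is continuous on $(0,1)^2$.
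\end{proof}

\subsection{Convergence of the flow lines}

Let $Z=Z^s$, and put $\wh Z=Z/\sqrt\eps$ and $\Lambda=\sqrt\eps\,L$. For $\eta>0$, let
\[
O^\eta_t=\Leb\{x\in[s,t]:|\wh Z_x|<\eta\}.
\]

\begin{lemma}\label{lem:loc}
For each $\eta>0$ there are random variables $e_\eta$, tending to $0$ in $L^2$ as $\eps\downarrow0$ uniformly in $q$, such that
\[
\sup_{t\in I}\Big|\Lambda_t-\frac{O_t^\eta}{2\eta}\Big|\le e_\eta+\Big(O^\eta_T\int_I\Xi_t^2\,dt\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $f(z)=(\eta-|z|)_+^2/(2\eta)$. Then $f''=\eta^{-1}\I_{(-\eta,\eta)}-2\delta_0$, $|f'|\le\I_{(-\eta,\eta)}$ and $f'(0)=0$. The process $\wh Z$ has bracket $(t-s)/\eps$ and local time $L/\sqrt\eps$ at $0$. Multiplying the It\^o--Tanaka formula for $f(\wh Z)$ by $\eps$, we obtain
\[
\Lambda_t-\frac{O^\eta_t}{2\eta}=\sqrt\eps\int_s^tf'(\wh Z)\,dZ-\eps\big(f(\wh Z_t)-f(0)\big).
\]
The last term is at most $\eps\eta$ in absolute value. In the integral, the $dL$ term of \eqref{eq:sde} contributes nothing, since $f'(0)=0$. The martingale part, including the factor $\sqrt\eps$, has bracket at most $\eps$. The drift part is at most $\int_I\I\{|\wh Z_t|<\eta\}\,\Xi_t\,dt$. We conclude by the Doob and Cauchy--Schwarz inequalities.
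\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:line}]
We follow the process $U=\wh Y-\wh Z$, which moves slowly when $|\alpha|<\pi/2$. By \eqref{eq:sde},
\begin{equation}\label{eq:U}
U_t=\wh Y_s+G_t+\lambda\Lambda_t,\qquad
G_t=\int_s^t\I_{\{Z\le0\}}\,d\wh S,\qquad
\lambda=\frac{1-2q}{\eps}\to\frac{\tan\alpha}2\in[-\infty,\infty].
\end{equation}
During a positive excursion of $Z$, the process $Y-Z$ is constant, and it is positive at the start of the excursion. The same holds for $X+Z$ during a negative excursion. Hence $-X\le Z\le Y$, that is,
\begin{equation}\label{eq:trap}
0\le U\le\wh S .
\end{equation}

\emph{Step 1: reduction to a pathwise statement.}
Let $E_K$ be the event that $\int_I\Xi^2\le K^2$ and $y_s\in[1/K,1-1/K]$. By (P1) and Lemma \ref{lem:slow}(c), $\PP(E_K)\to1$ as $K\to\infty$, uniformly in $\eps$. It is enough to show that $\Delta\I_{E_K}\to0$ in probability for each $K$.

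Realize all the processes on one probability space. Any subsequence has a further subsequence along which the following hold almost surely:
\begin{itemize}
\item the weak convergence of Lemma \ref{lem:fast};
\item $\wh Y_s-\sigma(s)y_s\to0$, $\int_I|\wh Y_t-\sigma(t)y_t|\,dt\to0$ and $\sup_I|\wh S-\sigma|\to0$;
\item $\sup_{t\in I}|G_t-\int_s^t\I_{\{Z_x\le0\}}\sigma'(x)\,dx|\to0$;
\item $e_\eta\to0$ for every rational $\eta>0$.
\end{itemize}
Fix an outcome for which they hold, and any infinite set of indices for which $E_K$ occurs. It suffices to extract from these a subsequence along which $\Delta\to0$. The rest of the argument is deterministic.

\emph{Step 2: compactness.}
We may assume that $y_s\to v_0\in(0,1)$. By the Arzel\`a--Ascoli theorem, we may assume that $G$ converges uniformly to a Lipschitz function $G^*$. The functions $\lambda\Lambda$ are monotone, and uniformly bounded by \eqref{eq:U} and \eqref{eq:trap}. By Helly's theorem, we may assume that they converge pointwise to a monotone function $J$. Thus $U$ converges pointwise to
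\[
u=\sigma(s)v_0+G^*+J .
\]
Put $v=u/\sigma$. This function takes values in $[0,1]$, has at most countably many discontinuities, and satisfies $v(s)=v_0$. Moreover,
\begin{equation}\label{eq:Zapprox}
\wh Z_t-\sigma(t)\big(y_t-v(t)\big)\to0\quad\text{in Lebesgue measure on }I .
\end{equation}

\emph{Step 3: averaging.}
Extend $p$ by zero to a continuous function on $\R$, and let $P$ be its distribution function. For a constant $c$, the set $\{(x,y):x\in[s,t],\ \sigma(x)(y-v(x))\le c\}$ has a boundary of zero area. Apply Lemma \ref{lem:fast} to this set with $c\pm\delta$ in place of $c$, use \eqref{eq:Zapprox}, and let $\delta\downarrow0$. We obtain
\begin{equation}\label{eq:occ}
\Leb\{x\in[s,t]:\wh Z_x\le c\}\to\int_s^tP\Big(v(x)+\frac c{\sigma(x)}\Big)dx ,
\end{equation}
and the same limit with strict inequality. Taking $c=0$ gives
\[
G^*(t)=\int_s^tP(v)\,\sigma'\,dx .
\]
Taking $c=\pm\eta$ gives $O_t^\eta\to\int_s^t[P(v+\eta/\sigma)-P(v-\eta/\sigma)]\,dx\le C\eta$. By Lemma \ref{lem:loc},
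\[
\limsup\Big|\Lambda_t-\int_s^t\frac{P(v+\eta/\sigma)-P(v-\eta/\sigma)}{2\eta}\,dx\Big|\le K\sqrt{C\eta}.
\]
Letting $\eta\downarrow0$, we conclude that
\begin{equation}\label{eq:Lam}
\Lambda_t\to\int_s^t\frac{p(v)}{\sigma}\,dx .
\end{equation}

\emph{Step 4: the case $|\alpha|<\pi/2$.}
Passing to the limit in \eqref{eq:U}, we see that $u$ is continuous and solves
\[
u'=P(v)\,\sigma'+\frac{\tan\alpha}{2}\,\frac{p(v)}\sigma .
\]
Since $P(v)=v-\sin(2\pi v)/(2\pi)$ on $[0,1]$, this reads
\[
v'=-\frac{\sin2\pi v}{2\pi}\,\frac{\sigma'}\sigma+\tan\alpha\,\frac{\sin^2\pi v}{\sigma^2}.
\]
The right side is Lipschitz in $v$ and vanishes at $v=0$ and $v=1$, so $v$ stays in $(0,1)$. The substitution $w=\cot\pi v$ makes the equation linear:
\[
w'=w\,\frac{\sigma'}\sigma-\frac{\pi\tan\alpha}{\sigma^2},
\qquad\text{that is,}\qquad
\Big(\frac w\sigma\Big)'=-\frac{\pi\tan\alpha}{\sigma^3}.
\]
On the other hand, $((2t-1)/\sigma)'=\pi/\sigma^3$. Hence $(w+(2t-1)\tan\alpha)/\sigma$ is constant. By \eqref{eq:Phi}, this says that the limiting trajectory is a straight line:
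\begin{equation}\label{eq:line}
\ell_\alpha\big(\Phi(t,v(t))\big)=\ell_\alpha\big(\Phi(s,v_0)\big),\qquad t\in I .
\end{equation}

By \eqref{eq:Zapprox} and Lemma \ref{lem:fast}, we have $\chi(s,t)=\sgn(y_t-v(t))$ outside a set of times whose measure tends to $0$. The function $y\mapsto\ell_\alpha(\Phi(t,y))$ is strictly decreasing. So by \eqref{eq:line}, this sign equals $\sgn(\ell_\alpha(\Phi(s,v_0))-\ell_\alpha(\xi_t))$. Finally, $\xi_s\to\Phi(s,v_0)$, and the limiting distribution of $t\mapsto\ell_\alpha(\xi_t)$ has no atoms. Thus $\Delta\to0$.

\emph{Step 5: the case $\alpha=\pm\pi/2$.}
Suppose that $\lambda\to+\infty$. As $\lambda\Lambda_T$ is bounded, $\Lambda_T\to0$. By \eqref{eq:Lam}, $v\in\{0,1\}$ almost everywhere. Since $J$ is nondecreasing and $G^*$ is Lipschitz, there is $C>0$ with
\[
u(t')\ge u(t)-C(t'-t)\quad\text{for }t\le t' .
\]
Let $c=\min(u(s),\min_I\sigma)>0$. If $u(t)\ge c$, then $u>0$ on $[t,t+c/(2C)]\cap I$, so $u=\sigma\ge c$ almost everywhere on that interval. We can restart from such a point in its second half. Starting at $s$, finitely many steps show that $v=1$ almost everywhere on $I$.

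By \eqref{eq:occ}, $\chi(s,t)=-1$ outside a set of vanishing measure. Since $\ell_{\pi/2}(\xi_t)=F^{-1}(t)$ is increasing, $\Delta\to0$. If $\lambda\to-\infty$, the same argument applied to $\sigma-u$ gives $v=0$ almost everywhere, and again $\Delta\to0$.
\end{proof}

\subsection{The microscopic limit}

Let $(\Upsilon_x)_{x\in\R}$ be the stationary Brownian motion conditioned to stay in $(0,1)$. It has generator $\frac12\partial_y^2+\pi\cot(\pi y)\,\partial_y$ and marginal density $p$. The pair $(1-\Upsilon,\Upsilon)$ lives in the quadrant and has correlation $-1$. With this driving process, \eqref{eq:sde} becomes
\[
d\mathcal Z^x=d\Upsilon+(2q-1)\,dL,\qquad \mathcal Z^x_x=0 .
\]
It has a unique strong solution, by \cite{HS81} and absolute continuity.

\begin{proposition}\label{prop:local}
Fix $t_0\in(0,1)$ and $x_1<\dots<x_k$, and put $\delta=\eps\,\sigma(t_0)^2$. If $\eps\to0$ and the skewness parameter tends to $q\in[0,1]$, then
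\[
\big(\chi(t_0+\delta x_i,\,t_0+\delta x_l)\big)_{i<l}\Rightarrow\big(\sgn\mathcal Z^{x_i}_{x_l}\big)_{i<l}.
\]
\end{proposition}

\begin{proof}
Put $t=t_0+\delta x_1$ and $K=x_k-x_1$. For $x\in[0,K]$ let
\[
\wt W_x=\wt A_x+i\wt B_x=\delta^{-1/2}(W_{t+\delta x}-W_t).
\]
Equation \eqref{eq:sde} is invariant under this scaling. Given $W_t$, the density of $\wt W$ with respect to Wiener measure is
\[
\frac{k_{1-t-\delta K}(W_t+\sqrt\delta\,\wt W_K)}{k_{1-t}(W_t)}\ \I\{W_t+\sqrt\delta\,\wt W\text{ stays in }\mathcal C_\eps\}.
\]
By (P1), it suffices to consider values of $W_t$ with $y_t=y$ fixed and $R_t\to\sigma(t_0)$. For a fixed path $\wt W$, we then have $(W_t+\sqrt\delta\,\wt W)/W_t=1+\eps\wt W+o(\eps)$ uniformly. The four factors in the definition of $k$ contribute, in order and in the limit,
\[
e^{2\pi^2t_0K},\qquad e^{\pi\wt A_K},\qquad \frac{\sin\pi(y+\wt B_K)}{\sin\pi y},\qquad e^{-2\pi t_0\wt A_K-2\pi^2t_0^2K}.
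\]
With $b=\pi(1-2t_0)$, the density thus converges almost everywhere to
\[
e^{b\wt A_K-b^2K/2}\cdot e^{\pi^2K/2}\,\frac{\sin\pi(y+\wt B_K)}{\sin\pi y}\ \I\{y+\wt B\text{ stays in }(0,1)\}.
\]
This is a probability density, under which $y+\wt B$ is the process $\Upsilon$ started from $y$. By Scheff\'e's lemma, the densities converge in $L^1$.

Under Wiener measure, Lemma \ref{lem:stab}(b) shows that the signs converge in probability to those of the solutions of $dZ=d\wt B+(2q-1)\,dL$, which are almost surely nonzero at fixed later times. Combining the two convergences and integrating against $p(y)\,dy$ proves the claim.
\end{proof}

\section{Convergence to the separable permuton as $\rho\uparrow1$}\label{sec:wide}

In this section the cone opens up to a half-plane, as in \cite{AHPS23}. For $\rho<1$ the signs $\chi$ are functions of $W$, and we show that in the limit they become coins independent of $W$.

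\begin{proposition}\label{prop:cont}
Let $(\rho_n,q_n)\to(\rho,q)\in(-1,1]\times[0,1]$ with $|\rho_n|<1$. Then $\mu_{\rho_n,q_n}\Rightarrow\mu_{\rho,q}$, jointly with the convergence of $W$ on compact subsets of $(0,1)$. If $\rho=1$, the limit of $W$ is the half-plane excursion $A+iB$, and $\mu_{1,q}$ is built from $A$ and coins that are i.i.d.\ given $(A,B)$.
\end{proposition}

\subsection{Convergence of the order of finitely many points}

\begin{lemma}\label{lem:coins}
Let $W$ be a planar Brownian motion, let $s_1<\dots<s_k$, and suppose that $(\eps_n,q_n)\to(\pi,q)$ with $\eps_n<\pi$. For $i<l$, let $j(i,l)$ be the index $j$ such that the minimum of $A$ over $[s_i,s_l]$ is attained in $[s_j,s_{j+1}]$. Then
\[
\big(W,(\chi(s_i,s_l))_{i<l}\big)\Rightarrow\big(W,(\chi_{j(i,l)})_{i<l}\big),
\]
where $\chi_1,\dots,\chi_{k-1}$ are i.i.d.\ signs, independent of $W$, with $\PP(\chi_j=1)=q$.
\end{lemma}

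\begin{proof}
The sign $\chi(s_j,s_{j+1})$ depends only on the increments of $W$ in $[s_j,s_{j+1}]$. By Lemma \ref{lem:stab}(c), these $k-1$ signs converge jointly with $W$ to the $\chi_j$.

For the other signs, fix $s<s'<t$ and let $\tau$ be the first time after $s'$ at which $A$ hits $\min_{[s,s']}A$. We claim that, with probability tending to one,
\begin{equation}\label{eq:cons}
\chi(s,t)=\chi(s,s')\ \text{ on }\{\tau>t\},\qquad \chi(s,t)=\chi(s',t)\ \text{ on }\{\tau<t\}.
\end{equation}
With $j=j(i,l)$, the second statement gives $\chi(s_i,s_l)=\chi(s_j,s_l)$ and the first gives $\chi(s_j,s_l)=\chi(s_j,s_{j+1})$. So the claim implies the lemma.

On $\{\tau>t\}$, Lemma \ref{lem:stab}(c) shows that $|Z^s|$ converges on $[s',t]$ to the positive function $A-\min_{[s,s']}A$. This proves the first statement.

For the second, let $f(z)=(1-q_n)z^+-q_nz^-$, the scale function of skew Brownian motion. By the It\^o--Tanaka formula, $f(Z^s)$ and $f(Z^{s'})$ are martingales. The two solutions agree after they first meet. Indeed, following $Z^{s'}$ until the meeting time and $Z^s$ afterwards gives a solution started at $s'$, to which Lemma \ref{lem:stab}(a) applies.

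Since $f$ is nondecreasing, $Q=|f(Z^s)-f(Z^{s'})|$ is therefore a martingale after time $s'$. At time $\tau$, the process $A$ equals its running minimum both from $s$ and from $s'$. So by optional stopping and Lemma \ref{lem:stab}(c),
\[
\E[Q_t;\,\tau<t]=\E[Q_\tau;\,\tau<t]\le\E\big[|Z^s_\tau|+|Z^{s'}_\tau|;\,\tau<t\big]\to0 .
\]
If $\chi(s,t)\ne\chi(s',t)$, then $Q_t\ge\min(|Z^s_t|,|Z^{s'}_t|)$, whatever the value of $q_n$. On $\{\tau<t\}$, this minimum converges in probability to $A_t-\min_{[s',t]}A$, which is almost surely positive. This proves \eqref{eq:cons}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cont}}

Fix $0<s_1<\dots<s_k<1$. Under Wiener measure, the signs $\chi(s_i,s_l)$ converge jointly with $W$. This follows from Lemma \ref{lem:coins} if $\rho=1$, and from Lemma \ref{lem:stab}(b) if $\rho<1$.

On $[s_1,s_k]$, the densities \eqref{eq:dens} satisfy $D_{\eps_n}\to D_\eps$ almost everywhere, because a Brownian path almost surely does not touch the boundary of the cone without crossing it. By Scheff\'e's lemma they converge in $L^1$. By the facts stated before Lemma \ref{lem:stab}, the joint convergence of $W$ and the signs carries over to the excursions. For $\rho=1$, the limiting signs are those that define $\mu_{1,q}$, since distinct intervals $[s_j,s_{j+1}]$ contain distinct local minima of $A$.

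It remains to pass from signs to permutons. Let $V_1,V_2,\dots$ be i.i.d.\ uniform times, independent of everything else. In \eqref{eq:phi} with $t=V_i$, replace Lebesgue measure by the empirical measure of $(V_j)_{j\le k,\,j\ne i}$. The result is a function of the first $k$ times and the signs between them. It differs from $\varphi(V_i)$ by at most $(k-1)^{-1/2}$ in $L^2$, for all values of the parameters.

Letting $n\to\infty$ and then $k\to\infty$, we see that $(V_i,\varphi(V_i))_{i\ge1}$ converges in law, jointly with $W$. Hence all mixed moments of integrals of continuous functions against the permuton converge, also when multiplied by a bounded continuous functional of $W$ on a compact subinterval of $(0,1)$. Since the space of permutons is compact, this proves the proposition.\qed

\section{The closure of the family and Liouville quantum gravity}\label{sec:main}

Theorem \ref{thm:thin} shows that the natural coordinates near $\rho=-1$ are $(\rho,\alpha)$. The map $(\rho,q)\mapsto(\rho,\alpha(\rho,q))$ identifies $(-1,1]\times[0,1]$ with the part $\{\rho>-1\}$ of the compact set
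\[
\mathcal K=\Big\{(\rho,\alpha)\in[-1,1]\times[-\tfrac\pi2,\tfrac\pi2]:\ \sqrt{\tfrac{1+\rho}2}\,|\sin\alpha|\le\cos\alpha\Big\}.
\]
The remaining part of $\mathcal K$ is the segment $\{-1\}\times[-\pi/2,\pi/2]$.

\begin{theorem}\label{thm:main}
In the coordinates $(\rho,\alpha)$, the law of the skew Brownian permuton has a unique continuous extension to $\mathcal K$. Its value at $(-1,\alpha)$ is the point mass at $\Sigma_\alpha$.

Consequently, the limits in law of skew Brownian permutons are exactly the $\mu_{\rho,q}$ with $(\rho,q)\in(-1,1]\times[0,1]$ and the $\Sigma_\alpha$ with $|\alpha|\le\pi/2$. None of them has a bounded density.
\end{theorem}

\begin{proof}
The set $\mathcal K\cap\{|\rho|<1\}$ is dense in $\mathcal K$. By Theorem \ref{thm:thin} and Proposition \ref{prop:cont}, the laws converge to the stated value along every sequence from this set that converges in $\mathcal K$. A diagonal argument gives continuity on all of $\mathcal K$. The image of $\mathcal K$ is compact, so it is the closure of the family.

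Finally, $\mu_{\rho,q}$ and $\Sigma_{\pm\pi/2}$ are carried by graphs of functions, and the density \eqref{eq:student} is unbounded.
\end{proof}

In particular, neither the uniform permuton nor the Mallows permutons of \cite{Sta09} can be reached from this family.

\subsection{The limit $\gamma\downarrow0$}

Fix $\theta\in[-\pi/2,\pi/2]$. Take two space-filling SLE$_{16/\gamma^2}$ counterflow lines of one whole-plane Gaussian free field, with angles $0$ and $\theta-\pi/2$. Parametrize them by the area measure of an independent unit-area $\gamma$-LQG sphere. Let $\Pi_{\gamma,\theta}$ be the image of the area measure under the map that sends a point to its two hitting times.

By \cite[Theorem 1.17]{Bor23}, $\Pi_{\gamma,\theta}$ has the law of $\mu_{\rho,q}$, with $\rho$ as in \eqref{eq:par} and some $q=q_\gamma(\theta)$. By \cite[Proposition 1.14]{BHSY23}, its expected inversion rate is $(\pi-2\theta)/(2\pi)$.

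\begin{corollary}\label{cor:lqg}
As $\gamma\downarrow0$, $\Pi_{\gamma,\theta}\to\Sigma_\theta$ in probability.
\end{corollary}

\begin{proof}
Along any subsequence with $\alpha(\rho,q_\gamma(\theta))\to\alpha$, Theorem \ref{thm:thin} gives convergence to $\Sigma_\alpha$. The difference of two independent samples from $m$ has a uniform direction, so $\Sigma_\alpha$ has inversion rate $(\pi-2\alpha)/(2\pi)$. The inversion rate is a bounded continuous function of the permuton, and hence $\alpha=\theta$.
\end{proof}

\subsection{The critical case $\gamma=2$}

Borga conjectured that the separable permuton can be described through the critical mating of trees; see \cite[Section 1.6, Item 7]{Bor23} and \cite[Section 1.4]{BGS22}. We record such a description, which follows quickly from \cite{AHPS23}.

We use the following facts from \cite[Section 3 and Theorem 5.5]{AHPS23}. The uniform CLE$_4$ exploration of the unit disk $\mathbb D$ repeatedly splits the unexplored domain in two. A fair coin at each splitting decides which piece comes first, and this defines an order $\prec$. Let $\nu$ be the area measure of an independent critical LQG disk, and set $t_z=\nu\{w:w\prec z\}$. These data determine a Brownian half-plane excursion $(A,B)$ of duration $\nu(\mathbb D)$, such that for $z$ sampled from the normalized measure $\nu$:
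\begin{itemize}
\item $t_z$ is conditionally uniform on $(0,\nu(\mathbb D))$ given the data;
\item the areas of the pieces cut off from $z$ and placed before it are, in order, the lengths of the excursions of $A$ above its backward running minimum from time $t_z$.
\end{itemize}
Now reverse each coin independently with probability $q$. This gives a second order $\prec'$ and a second time $t'_z=\nu\{w:w\prec'z\}$.

\begin{proposition}\label{prop:crit}
The image of $\nu/\nu(\mathbb D)$ under $z\mapsto(t_z,t_z')/\nu(\mathbb D)$ has the law of $\mu_{1,q}$.
\end{proposition}

\begin{proof}
Sample $k$ points from the normalized measure, and label them so that their times satisfy $t_1<\dots<t_k$. The pieces placed before $z_l$ and the excursion intervals before $t_l$ have the same sizes and the same order, and in both cases the sizes sum to $t_l$. So if $z_i$ lies in one of the pieces, then $t_i$ lies in the corresponding interval.

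Hence, for $i<j<l$, the points $z_i$ and $z_j$ are separated from $z_l$ at the same splitting if and only if $\min_{[t_i,t_j]}A>\min_{[t_j,t_l]}A$. These relations determine the ordered binary tree of splittings of the sample. It is therefore the tree defined by the minima of $A$ between consecutive $t_i$.

A pair is inverted by $\prec'$ exactly when the coin at its branch point was reversed. Given its duration, $A$ is a rescaled standard Brownian excursion. Thus the normalized times and their inversions have the same joint law as for $\mu_{1,q}$. By the sampling argument in the proof of Proposition \ref{prop:cont}, these joint laws determine the law of the permuton.
\end{proof}

\subsection{Discussion and outlook}

We close with three questions that are not answered here.
\begin{enumerate}
\item What are the fluctuations of $\mu_{\rho,q}$ around $\Sigma_\alpha$? We expect them to be Gaussian and of order $\sqrt\eps$. At the level of large deviations, one may hope to meet the Loewner--Kufarev energy of \cite{VW24}.
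\item For fixed $q\ne1/2$, does the permuton itself converge after magnifying a neighbourhood of the diagonal, or antidiagonal, by $1/\eps$? Proposition \ref{prop:local} supplies the candidate order. One would also need to show that inversions between distant times are negligible on this scale.
\item Corollary \ref{cor:lqg} concerns the permuton and not the conformal embedding. Does the explicit curve $\xi$ approximate the embedded space-filling SLE as $\gamma\downarrow0$, up to a Euclidean similarity?
\end{enumerate}

\begin{thebibliography}{BBFGP18}\small
\bibitem[AHPS23]{AHPS23} J.~Aru, N.~Holden, E.~Powell and X.~Sun. Brownian half-plane excursion and critical Liouville quantum gravity. \emph{J. Lond. Math. Soc.} 107, 2023.
\bibitem[APW20]{APW20} M.~Ang, M.~Park and Y.~Wang. Large deviations of radial SLE$_\infty$. \emph{Electron. J. Probab.} 25, 2020.
\bibitem[ASY25]{ASY25} M.~Ang, X.~Sun and P.~Yu. The $p$-$\theta$ relation in mating of trees and its application to skew Brownian permutons. arXiv:2510.13683.
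\bibitem[BBFGP18]{BBFGP18} F.~Bassino, M.~Bouvel, V.~F\'eray, L.~Gerin and A.~Pierrot. The Brownian limit of separable permutations. \emph{Ann. Probab.} 46, 2018.
\bibitem[BC01]{BC01} K.~Burdzy and Z.-Q.~Chen. Local time flow related to skew Brownian motion. \emph{Ann. Probab.} 29, 2001.
\bibitem[BGS22]{BGS22} J.~Borga, E.~Gwynne and X.~Sun. Permutons, meanders, and SLE-decorated Liouville quantum gravity. arXiv:2207.02319.
\bibitem[BHSY23]{BHSY23} J.~Borga, N.~Holden, X.~Sun and P.~Yu. Baxter permuton and Liouville quantum gravity. \emph{Probab. Theory Related Fields} 186, 2023.
\bibitem[BM22]{BM22} J.~Borga and M.~Maazoun. Scaling and local limits of Baxter permutations and bipolar orientations through coalescent-walk processes. \emph{Ann. Probab.} 50, 2022.
\bibitem[Bor21]{Bor21} J.~Borga. Random permutations: a geometric point of view. PhD thesis, arXiv:2107.09699.
\bibitem[Bor23]{Bor23} J.~Borga. The skew Brownian permuton: a new universality class for random constrained permutations. \emph{Proc. Lond. Math. Soc.} 126, 2023.
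\bibitem[Che02]{Che02} A.~S.~Cherny. On the uniqueness in law and the pathwise uniqueness for stochastic differential equations. \emph{Theory Probab. Appl.} 46, 2002.
\bibitem[DMS21]{DMS21} B.~Duplantier, J.~Miller and S.~Sheffield. Liouville quantum gravity as a mating of trees. \emph{Ast\'erisque} 427, 2021.
\bibitem[Haj11]{Haj11} H.~Hajri. Stochastic flows related to Walsh Brownian motion. \emph{Electron. J. Probab.} 16, 2011.
\bibitem[HS81]{HS81} J.~M.~Harrison and L.~A.~Shepp. On skew Brownian motion. \emph{Ann. Probab.} 9, 1981.
\bibitem[Kha68]{Kha68} R.~Z.~Khasminskii. On the principle of averaging the It\^o's stochastic differential equations. \emph{Kybernetika} 4, 1968.
\bibitem[LR06]{LR06} Y.~Le Jan and O.~Raimond. Flows associated to Tanaka's SDE. \emph{ALEA} 1, 2006.
\bibitem[LRV22]{LRV22} H.~Lacoin, R.~Rhodes and V.~Vargas. The semiclassical limit of Liouville conformal field theory. \emph{Ann. Fac. Sci. Toulouse Math.} 31, 2022.
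\bibitem[Maa20]{Maa20} M.~Maazoun. On the Brownian separable permuton. \emph{Combin. Probab. Comput.} 29, 2020.
\bibitem[MS19]{MS19} J.~Miller and S.~Sheffield. Liouville quantum gravity spheres as matings of finite-diameter trees. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55, 2019.
\bibitem[Sta09]{Sta09} S.~Starr. Thermodynamic limit for the Mallows model on $S_n$. \emph{J. Math. Phys.} 50, 2009.
\bibitem[VW24]{VW24} F.~Viklund and Y.~Wang. The Loewner--Kufarev energy and foliations by Weil--Petersson quasicircles. \emph{Proc. Lond. Math. Soc.} 128, 2024.
\end{thebibliography}
\end{document}
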